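\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Viscosity of Composite Fermion and Parton Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
The adiabatic curvature of a product of filled Landau level determinants
on a flat torus is computed in the limit of many particles. Its integral
over a region of shapes, divided by the particle number $N$, converges to
$S/4$ times the hyperbolic area of the region, where $S$ is the shift.
This proves Read's formula for the Hall viscosity, in locally averaged
form, for the unprojected Jain states at filling $n/(2pn+1)$, with or
without spin, and for all parton states whose factors have the same field
direction, including the non-Abelian ones. No gap or screening hypothesis
is used. The average over moduli space is $SN/24$ up to a bounded term.
\end{abstract}

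\noindent PACS: 73.43.Cd, 03.65.Vf

\bigskip

A two dimensional isotropic fluid without time reversal symmetry can
respond to a strain rate with a stress that does no work. The response has
a single coefficient, the Hall viscosity $\eta$. For a gapped quantum
fluid on a flat torus of area $V$ and shape $\tau=\tau_1+i\tau_2$, Avron,
Seiler and Zograf \cite{ASZ} identified $\eta$ with an adiabatic
curvature. In terms of the normalized ground state $\psi$,
\begin{equation}
\eta=\frac{\hbar\,\tau_2^2}{V}\,\Omega,\qquad
\Omega=2\,{\rm Im}\,\langle\partial_{\tau_1}\psi|\partial_{\tau_2}\psi\rangle .
\label{visc}
\end{equation}
For $N$ electrons filling the lowest Landau level they found
$\Omega=N/4\tau_2^2$, with orbifold Chern number $N/24$. For $n$ full
levels the curvature is $n$ times larger \cite{Levay}.

For fractional Hall fluids one expects Read's formula
$\eta=\hbar SN/4V$ as $N\to\infty$ \cite{Read}, where $S$ is the shift on
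the sphere \cite{WenZee}. For Laughlin states it follows from the plasma
analogy \cite{Read,TV}. It is supported by a general argument for gapped
isotropic fluids \cite{RR}, by field theory \cite{field}, and by numerical
work \cite{RR,FHS,PFJ}. The states of Jain \cite{Jain}, which describe the
most prominent plateaus, are not governed by a Coulomb plasma, because
they contain determinants of several Landau levels. Pu, Fremling and Jain
\cite{PFJ} derived Read's formula for them under an assumption on the
normalization of the wave function at large $N$, which they tested
numerically. They pointed out that the same reduction should apply to every
\emph{parton state}, that is, every product of integer Hall states, as long
as all the fields point in the same direction. This class contains
non-Abelian fluids \cite{Wen}, and many of its members are exact ground
states of short range interactions in degenerate Landau levels
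\cite{parent}.

Here we prove the required property of the normalization for this whole
class: its logarithm per particle converges to a constant that does not
depend on the shape. Read's formula then holds after averaging over any
region of shapes, however small, Eq.~(\ref{main}). The method is to
compare a torus with its coverings. The tools are standard ones: Bloch
decomposition, expansion across a cut between orbitals as in the study of
entanglement \cite{LiHaldane}, the Christoffel function of a finite
dimensional function space, and superadditivity \cite{Ruelle}.

We begin with a general fact about Eq.~(\ref{visc}). Let $\psi(\tau)\ne0$
be a holomorphic family of vectors in a fixed Hilbert space. The curvature
of $\psi/\|\psi\|$ is
\begin{equation}
\Omega=\tfrac12\,\Delta\log\|\psi\|^2
=2\,\frac{\|\psi\|^2\|\psi'\|^2-|\langle\psi|\psi'\rangle|^2}{\|\psi\|^4}\ \ge 0,
\qquad \Delta=\partial_{\tau_1}^2+\partial_{\tau_2}^2 .
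\label{holo}
\end{equation}

To apply this we use the coordinates of \cite{ASZ}. A point is
$r=(x,y)\in Q=[0,1]^2$, its complex coordinate is $z=x+\tau y$, and all
norms are taken with Lebesgue measure on $Q$. With $B$ flux quanta the
boundary conditions are
\begin{equation}
f(x+1,y)=f(x,y),\qquad f(x,y+1)=e^{-2\pi iBx}f(x,y).
\label{bc}
\end{equation}
The lowest $n$ Landau levels form a space $L_{n,B}$ with basis
\begin{equation}
\chi_{lm}(r)=\sum_{k\equiv m\ ({\rm mod}\ B)}u^l\,e^{i\pi\tau Bu^2+2\pi ikx},
\qquad u=y+k/B,
\label{chi}
\end{equation}
where $0\le l<n$ and $0\le m<B$. Equivalently, $L_{n,B}$ consists of all
solutions of (\ref{bc}) of the form
\begin{equation}
f=e^{i\pi\tau By^2}\sum_{l<n}y^lf_l(z),\qquad f_l\ \hbox{entire}.
\label{form}
\end{equation}
Indeed, the $\chi_{lm}$ have this form, and (\ref{bc}) forces the top
coefficient to lie in a $B$-dimensional space of theta functions, so there
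are at most $nB$ independent solutions. Note that the top coefficient of
$\chi_{lm}$ does not depend on $l$.

An orthonormal basis $\varphi_{lm}$ is obtained by replacing $u^l$ in
(\ref{chi}) with
$(2B\tau_2)^{1/4}(2^ll!)^{-1/2}H_l(\sqrt{2\pi B\tau_2}\,u)$, where $H_l$ is
the Hermite polynomial. The orbital $\varphi_{lm}$ is centered at
$y=-m/B$:
\begin{equation}
|\varphi_{lm}(r)|\le CB^{1/4}\exp\big(-cB\,{\rm dist}(y+m/B,\mathbb Z)^2\big).
\label{gauss}
\end{equation}
Throughout, $C$ and $c$ denote positive constants that may change from line
to line. They do not depend on the number of particles or on the fluxes,
and they are uniform for $\tau$ in compact sets. For a configuration $X$ of
$nB$ points put $D_{n,B}(X)=\det\chi_{lm}(r_j)$ and
\begin{equation}
\Phi_{n,B}(X)=(nB)^{-nB/2}\det\varphi_{lm}(r_j)
=c_{n,B}\,\tau_2^{\,n^2B/4}\,D_{n,B}(X).
\label{Phi}
\end{equation}
The second equality is a triangular change of basis. It gives
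$\log c_{n,B}=c'B\log B+c''B$, with $c',c''$ depending only on $n$.

We can now define the states. Divide $N=dK$ particles into $d$ colors, with
$K\ge2$ particles of each color. Fix finitely many pairs of positive
integers $(n_a,\mu_a)$, and for each $a$ a set of $n_a\mu_a$ colors, so that
every color is used. Let $X_a$ be the positions of the particles with these
colors, and set $B_a=\mu_aK$ and $\Phi_a=\Phi_{n_a,B_a}$. The parton state
and its shift are
\begin{equation}
\Psi_K(X;\tau)=\prod_a\Phi_a(X_a+b_a),\qquad
S=\frac1d\sum_an_a^2\mu_a .
\label{parton}
\end{equation}
The translations $b_a\in\mathbb R^2$ are arbitrary and may depend on $K$,
but not on $\tau$. Up to a $\tau$-independent gauge transformation they are
the Aharonov-Bohm fluxes of the factors.

For spinless particles $d$ is the least common multiple of the $n_a$, every
factor contains all colors, and $S=\sum n_a$. The choice $(n,1,\dots,1)$
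with $2p$ ones is the unprojected Jain state, and $(2,2,1)$ is a
non-Abelian state at half filling. Factors that contain only some colors
give the Jain states with spin, and the Halperin states $(m_1,m_2,m)$ with
$m_1,m_2\ge m\ge0$.

The function $\Psi_K$ is a product of non-zero real analytic functions, so
it is not zero. By (\ref{Phi}), $\tau_2^{-SN/4}\Psi_K$ is holomorphic in
$\tau$. Hence the curvature of the normalized state is
\begin{equation}
\Omega_K=\frac{SN}{4\tau_2^2}+\tfrac12\,\Delta\log\|\Psi_K\|^2\ \ge0 .
\label{reduction}
\end{equation}
This is in essence the reduction of \cite{PFJ}. The problem is to control
the last term.

Let $Z_K(\tau)=\|\Psi_K\|^2$ when all $b_a=0$, and let $F_K=\log Z_K$.
This is a smooth, $SL(2,\mathbb Z)$-invariant function of $\tau$. To see the
invariance, translate all particles by $\omega=(\frac12,\frac12)$. Up to a
gauge transformation, the orbitals become those of the modular invariant
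family of Landau Hamiltonians in \cite{ASZ}, and $|\Phi_a|^2$ is, up to a
constant, the determinant of the kernel of a spectral projection. Also,
(\ref{gauss}) gives $\sum_{l,m}|\varphi_{lm}(r)|^2\le CB$, so Hadamard's
inequality yields
\begin{equation}
F_K\le CK .
\label{upper}
\end{equation}
We need three more estimates. They describe what happens to the norm when
we change the fluxes, add particles, and pass to a covering.

The first estimate says that the fluxes hardly matter. For one determinant
$\Phi=\Phi_{n,B}$ consider the geometric mean over rigid translations,
$$
G(X)=\exp\int_Q\log|\Phi(X+t)|^2\,dt .
$$
In $D_{n,B}(X+t)$ the powers $(u+t_2)^l$ can be reduced to $u^l$ by column
operations. The exponent in (\ref{chi}) changes by
$2\pi iBu(t_1+\tau t_2)+i\pi\tau Bt_2^2-2\pi iByt_1$. Therefore
$$
|\Phi(X+t)|^2=e^{-2\pi n({\rm Im}\,w)^2/\tau_2}\,|g(w)|^2,
\qquad w=B(t_1+\tau t_2),
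$$
with $g$ entire. The left side has period $1/B$ in $t_1$ and in $t_2$,
because these translations permute the orbitals up to phases. So, unless
$g=0$, its logarithm $v(w)$ is a function on
$\mathbb C/(\mathbb Z+\tau\mathbb Z)$ with $\Delta_wv\ge-4\pi n/\tau_2$.
Choose the Green function $\mathcal G$ of $\Delta_w$ on this torus to be
non-positive. Then $v$ minus its mean equals
$\mathcal G*\Delta_wv\le C$. Thus $|\Phi(X+t)|^2\le CG(X)$ for all $X$ and
$t$. It follows that, for any $q\ge1$ and any translations $b_{aj}$,
\begin{equation}
\int\prod_aG_a(X_a)\,dX\ \le\
\int\prod_a\prod_{j=1}^q|\Phi_a(X_a+b_{aj})|^{2/q}\,dX\ \le\
C\int\prod_aG_a(X_a)\,dX .
\label{flux}
\end{equation}
For the lower bound, replace $X$ by $X+t$ in the middle integral, average
over $t$, and use Jensen's inequality. Since $Z_K$ is one of the middle
integrals, all three members of (\ref{flux}) lie between $Z_K/C$ and
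$CZ_K$.

The second estimate is
\begin{equation}
F_{K+1}(\tau)\ge F_K(\tau)-C\log K .
\label{add}
\end{equation}
We obtain it by bringing the $d$ new particles together at the origin,
where they act on each factor as a zero. Let
$\sigma(r)=e^{i\pi\tau y^2}\theta_1(z|\tau)$, where $\theta_1$ is the odd
Jacobi function with zeros on $\mathbb Z+\tau\mathbb Z$, and let $\eta_D$ be
the Dedekind function. The classical product formula for a determinant of
theta functions \cite{RS} reads
\begin{equation}
|D_{1,B}(X)|=|\eta_D|^{-(B-1)(B-2)/2}\,
\Big|\sigma\Big(B\omega+\sum_jr_j\Big)\Big|\prod_{i<j}|\sigma(r_i-r_j)| .
\label{frob}
\end{equation}
The product expansion of $\theta_1$ gives
\begin{equation}
|\theta_1'(0)|=2\pi|\eta_D|^3,\qquad \int_Q\log|\sigma|\,dr=\log|\eta_D| .
\label{mean}
\end{equation}

For $f\in L_{n,B+\mu}$ let $\lambda_{l\alpha}(f)$ be the coefficient of
$y^lz^\alpha$ in the Taylor series of $e^{-i\pi\tau(B+\mu)y^2}f$ at the
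origin. Split the arguments of $D_{n,B+\mu}$ into $nB$ points $X$ and
$n\mu$ points $Y$. Let $R(X)$ be the determinant in which the rows of $Y$
are replaced by the functionals $\lambda_{l\alpha}$ with $l<n$ and
$\alpha<\mu$. Among all sets of $n\mu$ distinct pairs $(l,\alpha)$ with
$l<n$, this is the only one that minimizes $\sum\alpha$. Expanding the rows
of $Y$ therefore gives
\begin{equation}
e^{-i\pi\tau(B+\mu)\sum_Yy_j^2}\,D_{n,B+\mu}(X,Y)=P(Y)\,R(X)+\dots,
\qquad P(Y)=\det(y_j^lz_j^\alpha).
\label{fuse}
\end{equation}
The polynomial $P$ is not zero and does not depend on $B$. The dots stand
for terms of higher total degree in the variables $z_j$ of $Y$.

To compute $R$, put $b=\mu\omega/B$ and
$\tilde\chi_{lm}=\sigma^\mu e^{i\pi\mu x}\chi_{lm}(r+b)$, where
$\chi_{lm}$ has flux $B$. These $nB$ functions satisfy (\ref{bc}) and
(\ref{form}) with flux $B+\mu$, and they are annihilated by all
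$\lambda_{l\alpha}$ with $\alpha<\mu$. For $n=1$, Eqs.~(\ref{frob}) and
(\ref{fuse}) show that $R\not\equiv0$. So we can complete the
$\tilde\chi_{0m}$ to a basis of $L_{1,B+\mu}$ by functions $g_{0\alpha}$ with
$\lambda_{0\alpha'}(g_{0\alpha})=\delta_{\alpha\alpha'}$ for
$\alpha,\alpha'<\mu$. Let $T$ be the matrix that expresses this basis
through the $\chi_{0m}$ of flux $B+\mu$. Define $g_{l\alpha}$ by the same
linear combinations as $g_{0\alpha}$, with $\chi_{lm}$ in place of
$\chi_{0m}$.

The top coefficients in $y$ of all these functions are independent of $l$.
Hence the matrix that expresses $(\tilde\chi_{lm},g_{l\alpha})$ through the
$\chi_{lm}$ is block triangular in $l$, with $n$ diagonal blocks equal to
$T$. For the same reason the matrix $\lambda_{l'\alpha'}(g_{l\alpha})$ is
triangular with unit diagonal. So
$R=\pm(\det T)^{-n}\det\tilde\chi_{lm}(r_j)$. Comparing the case $n=1$ with
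(\ref{frob}) we find
$$
|\det T|^{-1}=C_0\,|\eta_D|^{-B\mu},\qquad
C_0=(2\pi)^{\mu(\mu-1)/2}|\eta_D|^{\mu^2},
$$
and therefore, for every $n$,
\begin{equation}
|R(X)|=C_0^n\,|D_{n,B}(X+b)|\prod_j\big|\sigma(r_j)/\eta_D\big|^{\mu}.
\label{R}
\end{equation}

Now take $\Psi_{K+1}$ with all $b_a=0$, let $Y$ be the $d$ new particles,
and multiply (\ref{fuse}) over $a$. The part of lowest degree in $z$ is
$\prod P_a\prod R_a$. Thus $\prod R_a$ is a fixed multiple of one Taylor
coefficient, of an order independent of $K$. By (\ref{form}), as a function
of each new point $\Psi_{K+1}$ lies in a space $L_{n',B'}$ with $n'$ fixed
and $B'\le CK$. The derivatives of bounded order of the orthonormal basis
of this space are at most $K^C$. By the Schwarz inequality, the squared
Taylor coefficient is at most $K^C$ times the squared norm in $Y$. The
constants in (\ref{Phi}) change by at most a power of $K$ when $K$
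increases by one. So (\ref{R}) gives
$$
\int|\Psi_{K+1}(X,Y)|^2dY\ge K^{-C}\prod_a\Big(|\Phi_a(X_a+\omega/K)|^2
\prod_{r\in X_a}|\sigma(r)/\eta_D|^{2\mu_a}\Big).
$$
Replace $X$ by $X+t$, average over $t$, and use Jensen's inequality. By
(\ref{mean}) the factors $\sigma/\eta_D$ drop out, and we are left with
$Z_{K+1}\ge K^{-C}\int\prod G_a\,dX$. With (\ref{flux}) this proves
(\ref{add}). Summing (\ref{add}) over $K$ gives the crude bound
\begin{equation}
F_K\ge-CK\log K .
\label{crude}
\end{equation}

The third estimate is the central one. For $q=2$ and $q=3$,
\begin{equation}
F_{qK}(q\tau)\ge qF_K(\tau)-CK^{2/3}\log K .
\label{cover}
\end{equation}
The torus $q\tau$ is a $q$-fold covering of the torus $\tau$. It consists
of $q$ strips, the images of $Q$ under $\iota_s(x,y)=(x,(y+s)/q)$ for
$s=0,\dots,q-1$. Put $K$ particles of each color in each strip and write,
with all $b_a=0$,
$$
U(X^0,\dots,X^{q-1})=\Psi_{qK}(\iota_0X^0,\dots,\iota_{q-1}X^{q-1};q\tau).
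$$
Independent uniformly distributed particles are shared among the strips in
this way with probability at least $K^{-C}$. Since $|\Psi_{qK}|$ is
symmetric within each color,
\begin{equation}
Z_{qK}(q\tau)\ge K^{-C}\|U\|^2 .
\label{strips}
\end{equation}
We shall show that $U$ is large on the diagonal $X^0=\dots=X^{q-1}$, and
that it is too weakly entangled to be large only there.

On the diagonal the configuration is periodic and the determinants
factorize. Let $\varphi'$ denote the orbitals with flux $qB$ and shape
$q\tau$. From their definition, for $j=0,\dots,q-1$,
$$
q^{-1/2}\sum_{s=0}^{q-1}e^{2\pi ij(m+sB)/(qB)}\,\varphi'_{l,m+sB}(x,y/q)
=\varphi_{lm}\Big(x+\frac{j}{qB},\,y\Big).
$$
The left sides form an orthonormal basis on the covering. Under
$y\to y+s$ the right side is multiplied by
$e^{-2\pi iBsx}e^{-2\pi ijs/q}$. In this basis the Slater matrix of a
periodic configuration is a product of three matrices: a diagonal unitary
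one, the matrix $(e^{-2\pi ijs/q})\otimes1$, and a block diagonal one whose
blocks are Slater matrices on the torus $\tau$. The second has determinant
of modulus $q^{qnB/2}$, which cancels against the prefactor in (\ref{Phi}).
Hence
$$
|U(X,\dots,X)|=\prod_a\prod_{j=0}^{q-1}
\Big|\Phi_a\Big(X_a+\big(\tfrac{j}{qB_a},0\big)\Big)\Big| ,
$$
and (\ref{flux}) gives
\begin{equation}
\int|U(X,\dots,X)|^{2/q}\,dX\ge Z_K(\tau)/C .
\label{diag}
\end{equation}

Next expand every determinant in $U$ by Laplace's rule, grouping the rows
by strips and using the orbitals $\varphi'$. A term assigns each orbital
$o$ of each determinant to a strip $s(o)$. It is a product of $q$
functions, one of each $X^s$. Let $\delta(o,s)$ be the distance, on the
$y$-circle, from the center of $o$ to the strip $s$. By (\ref{gauss}) and
Hadamard's inequality, the term is bounded everywhere by the weight
$$
\xi=\exp\Big(CK\log K-cK\sum_o\delta(o,s(o))^2\Big).
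$$
Let $\delta_o$ be the distance from the center of $o$ to the nearest strip
boundary. The centers in each determinant are equally spaced, with spacing
of order $1/K$ and bounded multiplicity. Summing over all assignments we
get, for $0<\gamma<1$,
$$
\sum\xi^\gamma\le e^{C\gamma K\log K}
\prod_o\big(1+(q-1)e^{-c\gamma K\delta_o^2}\big)
\le\exp\big(C\gamma K\log K+C\sqrt{K/\gamma}\,\big).
$$
Take $\gamma=K^{-1/3}/6$. The right side is then at most
$W=\exp(CK^{2/3}\log K)$.

For $0<\epsilon<1$ let $U_0$ be the sum of the terms with $\xi>\epsilon$.
There are at most $M=W\epsilon^{-\gamma}$ of them, and
$|U-U_0|\le W\epsilon^{1-\gamma}\le W\epsilon^{1/2}$ everywhere. The $s$-th
factors of these terms span a space of continuous functions of dimension at
most $M$. Let $\rho_s(X)$ be the sum of the squared moduli of an orthonormal
basis of this space, so that $\int\rho_s\,dX\le M$. Since $U_0$ lies in the
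tensor product of the $q$ spaces, the Schwarz inequality gives
$|U_0(X,\dots,X)|^2\le\|U_0\|^2\prod_s\rho_s(X)$. By H\"older's inequality,
$$
\int|U_0(X,\dots,X)|^{2/q}\,dX\le M\,\|U_0\|^{2/q}.
$$
The power $2/q\le1$ is subadditive, and $1/q-\gamma\ge1/6$. Restoring the
omitted terms on both sides therefore gives
\begin{equation}
\int|U(X,\dots,X)|^{2/q}\,dX\le M\,\|U\|^{2/q}+2W^2\epsilon^{1/6}.
\label{rank}
\end{equation}
Choose $\epsilon=e^{-AK\log K}$. By (\ref{crude}), for a large enough
constant $A$ the last term is less than half the right side of
(\ref{diag}). At the same time $\log M\le CK^{2/3}\log K$. Thus
$\|U\|^2\ge\big(Z_K/(CM)\big)^q$, and (\ref{strips}) yields (\ref{cover}).

The three estimates determine the thermodynamic limit. Put $f_K=F_K/K$.
Apply (\ref{cover}) at $\tau$, and again, with $qK$ in place of $K$, at
$-1/(q\tau)$. By invariance under $\tau\to-1/\tau$,
\begin{equation}
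f_{q^2K}(\tau)\ \ge\ f_{qK}(q\tau)-CK^{-1/4}\ \ge\ f_K(\tau)-2CK^{-1/4}.
\label{chain}
\end{equation}
Together with (\ref{upper}) and (\ref{add}), this gives
\begin{equation}
f_{K'}(\tau)\ge f_K(\tau)-CK^{-1/4}\qquad\hbox{whenever}\quad
K=\lfloor K'/m\rfloor\ge2
\label{mono}
\end{equation}
for $m=4$ and $m=9$. On iteration the errors are dominated by a geometric
series. So (\ref{mono}) holds, with one constant $C$, for all $m=4^i9^j$.

Every $K'\ge2$ can be reduced in this way to some $K\le7$. Hence the $f_K$
are locally uniformly bounded below as well as above. Since
$\log9/\log4$ is irrational, the ratio of consecutive numbers $4^i9^j$
tends to one. For fixed $K$, Eq.~(\ref{mono}) therefore applies to all
large $K'$, and $\liminf f_{K'}\ge f_K-CK^{-1/4}$. It follows that
$f(\tau)=\lim f_K(\tau)$ exists for every $\tau$.

In the limit, (\ref{chain}) becomes $f(2\tau)=f(3\tau)=f(\tau)$. We also
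have $f(\tau+1)=f(\tau)$. These three maps generate a dense subgroup of the
group of real translations and dilations. That group acts transitively on
the upper half plane and continuously on $L^1_{\rm loc}$, so $f$ equals a
constant $f_*$ almost everywhere. By dominated convergence and
(\ref{flux}),
\begin{equation}
K^{-1}\log\|\Psi_K\|^2\longrightarrow f_*\quad\hbox{in }L^1_{\rm loc},
\label{shape}
\end{equation}
for every choice of the fluxes.

Integrate (\ref{reduction}) against a smooth function of compact support
and move $\Delta$ onto that function. By (\ref{shape}) the last term is
$o(N)$. Because $\Omega_K\ge0$, we may then squeeze the indicator of a
region between such functions. This gives our main result. For every parton
state (\ref{parton}), and every compact region $\mathcal A$ of the upper
half plane whose boundary has zero area,
\begin{equation}
\lim_{N\to\infty}\frac1N\int_{\mathcal A}\Omega_K\,d\tau_1d\tau_2
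=\frac S4\int_{\mathcal A}\frac{d\tau_1\,d\tau_2}{\tau_2^2}.
\label{main}
\end{equation}

In physical terms, take the fluid slowly around a fixed cycle of shears.
The Berry phase per particle tends to $S/4$ times the hyperbolic area
enclosed. Equivalently, the viscosity averaged over any fixed region of
shapes is $\hbar SN/4V$, with a relative error that tends to zero. The
coefficient is $S=n+2p$ for the spinless Jain states and $S=5$ for the
$(2,2,1)$ state. For Jain states with spin it is
$S=2p+(n_\uparrow^2+n_\downarrow^2)/(n_\uparrow+n_\downarrow)$.

The viscosity and the Hall conductance combine differently when spinless
factors are multiplied. The fluxes add, so the filling factor, which gives
the conductance, is $(\sum1/n_a)^{-1}$. The viscosities simply add. The
viscosity therefore separates fluids with the same conductance. At filling
$2/5$, for example, the polarized Jain state has $S=4$ and the singlet has
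$S=3$.

Some limits of the result should be stated. Eq.~(\ref{main}) gives no rate,
and it does not assert convergence at an individual $\tau$. It concerns the
curvature of each state (\ref{parton}), not the curvature matrix of a
degenerate multiplet. To read it as a transport coefficient one needs a
Hamiltonian with a gap, which is neither assumed nor proved here. The proof
does not cover projection to the lowest Landau level, which spoils the
factorization on the diagonal. If some factors are complex conjugated,
(\ref{shape}) still holds but (\ref{reduction}) does not.

Finally, we turn to the moduli space as a whole. Take all $b_a=0$, so that
$\Omega_K\,d\tau_1d\tau_2$ is modular invariant, and let $\mathcal F$ be
the fundamental domain of $SL(2,\mathbb Z)$. We claim that for every $K$
\begin{equation}
\frac1{2\pi}\int_{\mathcal F}\Omega_K\,d\tau_1d\tau_2=\frac{SN}{24}-\kappa_K,
\qquad 0\le\kappa_K\le\frac12\sum_an_a\mu_a^2 .
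\label{average}
\end{equation}
The first term in (\ref{reduction}) gives $SN/24$, since $\mathcal F$ has
hyperbolic area $\pi/3$. For the second, let
$h(\tau_2)=\int_0^1F_K\,d\tau_1$ and cut $\mathcal F$ off at height
$\tau_2$. The identified sides cancel in Green's formula, and the integral
of $\Delta F_K$ is $h'(\tau_2)$. Since $\Omega_K\ge0$, this has a limit as
$\tau_2\to\infty$, possibly infinite. So
$\kappa_K=-\lim h(\tau_2)/(4\pi\tau_2)$. At fixed $K$ the orbitals are
$O(\tau_2^{1/4})$ as $\tau_2\to\infty$, whence $\kappa_K\ge0$.

For the other bound, expand each determinant in Fourier series:
$$
D_{n,B}=\sum_{k\in\mathbb Z^{nB}}\beta_k(y)\,e^{i\pi\tau E_k(y)+2\pi ik\cdot x},
\qquad E_k(y)=B\sum_j(y_j+k_j/B)^2 .
$$
The coefficient $\beta_k$ vanishes unless every residue modulo $B$ occurs
$n$ times among the $k_j$. In that case it is, up to sign, the product over
residues of the Vandermonde determinants of the numbers $y_j+k_j/B$. Let
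$E(y)$ be the least $E_k(y)$ with $\beta_k(y)\ne0$.

Consider the configurations with distinct $y_j$ and with one particle of
each color in each interval $[\ell/K,(\ell+1)/K)$. They form a set of
positive measure. In a factor with $B=\mu K$, give the $n\mu$ particles of
the $\ell$-th interval the values $k_j=-\ell\mu,\dots,-\ell\mu-\mu+1$, each
$n$ times. Then $\beta_k\ne0$ and $|y_j+k_j/B|\le1/K$, so $E(y)\le n\mu^2$.
As $\tau_2\to\infty$, the function $e^{-i\pi\tau E(y)}D_{n,B}$ tends to a
non-zero trigonometric polynomial in $x$, uniformly in $x$ and $\tau_1$.
The product of these polynomials over $a$ is not zero. By Fatou's lemma,
$F_K+2\pi\tau_2\sum n_a\mu_a^2$ is bounded below as $\tau_2\to\infty$,
uniformly in $\tau_1$. This proves (\ref{average}).

For one full Landau level $F_K$ is constant, so $\kappa_K=0$ and
(\ref{average}) is the value $N/24$ of \cite{ASZ}. In general the
correction comes from the thin torus and is bounded independently of $N$.
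Since $\Omega_K\ge0$, Eqs.~(\ref{main}) and (\ref{average}) show that no
finite fraction of the curvature escapes to the cusp. On the whole moduli
space, the curvature per particle converges weakly to $S/4$ times the
invariant area form.

\begin{thebibliography}{99}

\bibitem{ASZ} J.~E.~Avron, R.~Seiler and P.~G.~Zograf, Phys. Rev. Lett.
{\bf 75}, 697 (1995). We normalize $\Omega$ so as to reproduce their value
for a full level.

\bibitem{Levay} P.~L\'evay, J. Math. Phys. {\bf 36}, 2792 (1995).

\bibitem{Read} N.~Read, Phys. Rev. B {\bf 79}, 045308 (2009).

\bibitem{WenZee} X.-G.~Wen and A.~Zee, Phys. Rev. Lett. {\bf 69}, 953
(1992).

\bibitem{TV} I.~V.~Tokatly and G.~Vignale, J. Phys.: Condens. Matter
{\bf 21}, 275603 (2009).

\bibitem{RR} N.~Read and E.~H.~Rezayi, Phys. Rev. B {\bf 84}, 085316
(2011).

\bibitem{field} G.~Y.~Cho, Y.~You and E.~Fradkin, Phys. Rev. B {\bf 90},
115139 (2014); M.~Selch, arXiv:2602.12915.

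\bibitem{FHS} M.~Fremling, T.~H.~Hansson and J.~Suorsa, Phys. Rev. B
{\bf 89}, 125303 (2014).

\bibitem{PFJ} S.~Pu, M.~Fremling and J.~K.~Jain, Phys. Rev. Research
{\bf 2}, 013139 (2020); arXiv:1910.06496.

\bibitem{Jain} J.~K.~Jain, Phys. Rev. Lett. {\bf 63}, 199 (1989); Phys.
Rev. B {\bf 40}, 8079 (1989).

\bibitem{Wen} X.-G.~Wen, Phys. Rev. Lett. {\bf 66}, 802 (1991).

\bibitem{parent} E.~H.~Rezayi and A.~H.~MacDonald, Phys. Rev. B {\bf 44},
8395 (1991); S.~Bandyopadhyay, G.~Ortiz, Z.~Nussinov and A.~Seidel, Phys.
Rev. Lett. {\bf 124}, 196803 (2020); M.~Tanhayi Ahari, S.~Bandyopadhyay,
Z.~Nussinov, A.~Seidel and G.~Ortiz, arXiv:2204.09684.

\bibitem{LiHaldane} H.~Li and F.~D.~M.~Haldane, Phys. Rev. Lett.
{\bf 101}, 010504 (2008).

\bibitem{Ruelle} D.~Ruelle, {\it Statistical Mechanics: Rigorous Results}
(Benjamin, New York, 1969).

\bibitem{RS} This is the Macdonald identity of type $A$; see H.~Rosengren
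and M.~Schlosser, Compositio Math. {\bf 142}, 937 (2006). It is also quoted
in Sec.~II\,B of \cite{PFJ}.

\end{thebibliography}

\end{document}
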